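\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\epsilon{\varepsilon}
\def\hat{\widehat}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}

\begin{document}
\title{\bf Short proofs for the nonlocal Fisher-KPP equation: periodic states, global bounds and spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hamel and Ryzhik on non-constant periodic steady states of the nonlocal Fisher-KPP equation. It consists of one application of Schauder's theorem and one integral identity. A small penalty excludes the constant state, and the identity shows that the penalty vanishes at the fixed point. No degree, homotopy or bifurcation argument is needed. We also give short proofs of their two theorems on the Cauchy problem, concerning the global bound and the spreading speed.
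\end{abstract}

\section{Introduction and main results}\label{intro}

The nonlocal Fisher-KPP equation
\begin{equation}\label{eq}
u_t=u_{xx}+\mu\,u\,(1-\phi*u),\quad t>0,\ x\in\R,
\end{equation}
describes a diffusing population whose members compete at a distance. Throughout, $\mu>0$ and the kernel $\phi\in L^1(\R)$ satisfies
\begin{equation}\label{hyp0}
\phi\ge0,\qquad\int_\R\phi=1,\qquad\phi\ge\eta\ \hbox{ a.e. in }(-\sigma,\sigma)\ \hbox{ for some }\eta,\sigma>0.
\end{equation}
The equation has no comparison principle. Hamel and Ryzhik~\cite{hr} proved three theorems about it, on periodic steady states, on global bounds and on the speed of invasion. Our main purpose is to simplify the proof of the first, which takes up the largest part of their paper. We prove the other two as well, so that all three are obtained under the original hypotheses and without using any result of~\cite{hr}.

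\subsubsection*{Periodic steady states}

The steady states are the $C^2$ solutions of
\begin{equation}\label{stat}
u''+\mu\,u\,(1-\phi*u)=0\ \hbox{ in }\R.
\end{equation}
Their structure depends on the sign of $\hat\phi(\xi)=\int_\R\phi(x)e^{-2i\pi\xi x}dx$. Under some additional conditions on $\phi$, Berestycki, Nadin, Perthame and Ryzhik~\cite{bnpr} showed that $1$ is the only positive bounded solution if $\mu$ is small or if $\hat\phi>0$. When $\hat\phi$ changes sign, the state $1$ becomes unstable as $\mu$ grows. Close to the threshold, periodic solutions of small amplitude can be found by center manifold or bifurcation methods, see~\cite{fh}, and~\cite{kt} for a related equation. The following result, Theorem~1.1 of~\cite{hr}, is global in $\mu$.

\begin{theo}\label{th1}
Let $\phi$ be even, and suppose that, for some $L>0$ and $k_0\in\N$,
\begin{equation}\label{hyp}
\hat\phi(k_0/L)<0,\qquad\hat\phi(k/L)\ge0\ \hbox{ for all }k\in\N\setminus\{k_0\}.
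\end{equation}
Then \eqref{stat} admits a positive, non-constant, $L$-periodic solution whenever
\[
\mu>\mu^*:=\frac{4\pi^2k_0^2}{L^2\,|\hat\phi(k_0/L)|}.
\]
\end{theo}

The only earlier proof we know is that of~\cite{hr}, which gives the same $\mu^*$. It requires a priori bounds from above and below, uniqueness for small $\mu$, and a spectral analysis at $u=1$ for both small and large $\mu$. These are combined through the homotopy invariance of the Leray-Schauder degree and the index formula.

We work instead at a single value of $\mu$. A positive periodic solution is a principal eigenfunction for the potential that it creates, and this suggests using Schauder's theorem. The obstacle is that the fixed point might be the constant one. We therefore add to the potential a penalty, which acts only when the $k_0$-th Fourier coefficient of the profile is less than a small number $\epsilon$. If it did act at a fixed point, an integral identity would put the whole profile within $O(\epsilon)$ of $1$. The equation would then give that coefficient the value $(\mu/\mu^*)\epsilon+O(\epsilon^2)$, which is larger than $\epsilon$.

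Writing a stationary problem as an eigenvalue problem coupled with a fixed point problem is a familiar device for structured populations, see~\cite{cc,cf}. The identity amounts to testing the equation against $(u-1)/u$, an idea used in~\cite{bnpr,po} to {\it rule out} non-constant states. The new ingredient is the penalty, which turns this computation into an existence proof.

\subsubsection*{Global bounds for the Cauchy problem}

From now on in this introduction, $\phi$ satisfies only \eqref{hyp0}. Consider \eqref{eq} with an initial condition
\begin{equation}\label{init}
u(0,\cdot)=u_0\in L^\infty(\R),\qquad u_0\ge0.
\end{equation}

\begin{theo}\label{th2}
The solution of \eqref{eq}, \eqref{init} is defined for all $t>0$, and there is a constant $M>0$ such that $0\le u\le M$ in $(0,+\infty)\times\R$.
\end{theo}

This is Theorem~1.2 of~\cite{hr}, and Penington~\cite{pe} gave a probabilistic proof. Here we only shorten the original argument. We keep its idea of bounding the local mass of $u$ first. The proof by contradiction and compactness is replaced by the remark that the local mass is a subsolution of a local logistic equation. Differential inequalities for local integrals are also used in~\cite{lcs}.

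\subsubsection*{The spreading speed}

\begin{theo}\label{th3}
Let $u$ solve \eqref{eq}, \eqref{init} with $u_0\not\equiv0$. For each $c\in[0,2\sqrt\mu)$,
\begin{equation}\label{low}
\liminf_{t\to+\infty}\ \min_{|x|\le ct}u(t,x)>0.
\end{equation}
If in addition $u_0$ has compact support, then, for each $c\ge2\sqrt\mu$,
\begin{equation}\label{up}
\lim_{t\to+\infty}\ \max_{|x|\ge ct}u(t,x)=0.
\end{equation}
\end{theo}

This is Theorem~1.3 of~\cite{hr}, with the endpoint $c=2\sqrt\mu$ included in \eqref{up} as in~\cite{pe}. The difficulty lies in \eqref{low}. It is proved in~\cite{hr} by two successive compactness arguments, and in~\cite{pe} by estimates on Brownian paths. Bouin, Henderson and Ryzhik~\cite{bhr} obtain much finer asymptotics, under decay conditions on $\phi$. They prove a same-time Harnack inequality, use it to bound $\phi*u$ by a function of $u$, and compare with a local equation. Related pointwise estimates, with a small additive error, appear in~\cite{abr,dj} for other models. We follow this strategy of reduction to a local equation, but need no Harnack inequality: the bound $\phi*u\le\delta+C_\delta u$ comes directly from the positivity of the heat kernel and dominated convergence.

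\medskip

Sections~\ref{sec2}, \ref{sec3} and~\ref{sec4} prove Theorems~\ref{th1}, \ref{th2} and~\ref{th3}, in this order. Section~\ref{sec2} is independent of the other two.

\section{Construction of non-constant periodic steady states}\label{sec2}

In this section we prove Theorem~\ref{th1}. We first solve a penalized equation, and then show that the penalty is zero. Fix $\mu>\mu^*$. Let $X$ be the space of even, continuous, $L$-periodic functions with the sup norm, let $\av f=L^{-1}\int_0^Lf$, and set
\[
K=\{p\in X:\ p\ge0,\ \av p=1\}.
\]
We use two classical results.
\begin{itemize}
\item {\it Schauder's theorem} \cite[Corollary~11.2]{gt}. A continuous map of a nonempty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point.
\item {\it The periodic principal eigenfunction} \cite[Chapter~8]{cl}. For $W\in X$, there is exactly one pair $(\lambda,q)$, with $\lambda\in\R$ and $q\in C^2(\R)$ nonnegative and $L$-periodic, such that
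\begin{equation}\label{eig}
-q''+Wq=\lambda q,\qquad\av q=1.
\end{equation}
Moreover $q>0$. By uniqueness $q$ is even, so that $q\in K$.
\end{itemize}

\subsubsection*{Preliminary computations}

Averaging \eqref{eig} gives $\lambda=\av{Wq}$. Dividing by $q$ before averaging gives $\av{(q'/q)^2}=\av{q''/q}=\av W-\lambda$. Since $\log q$ vanishes somewhere, the Cauchy-Schwarz inequality yields
\begin{equation}\label{id}
L^{-2}\,\|\log q\|_\infty^2\le\av{(q'/q)^2}=\av{W(1-q)}.
\end{equation}

Next, $k_0\ge1$ because $\hat\phi(0)=1$. Put
\[
\omega=2\pi k_0/L,\qquad\beta=-\hat\phi(k_0/L)\in(0,1],\qquad h(x)=\sqrt2\cos\omega x,
\]
so that $\av h=0$, $\av{h^2}=1$ and $\mu^*=\omega^2/\beta$. Convolution with $\phi$ maps $X$ into itself and multiplies the $k$-th cosine coefficient by $\hat\phi(k/L)$. By \eqref{hyp} and Parseval's identity,
\begin{equation}\label{four}
\av{h\,(\phi*f)}=-\beta\av{hf},\qquad\av{f\,(\phi*f)}\ge-\beta\av{hf}^2\qquad\hbox{for }f\in X.
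\end{equation}

Finally, cut $[0,L]$ into $N$ intervals $I_j$ of length less than $\sigma$. By \eqref{hyp0} and the Cauchy-Schwarz inequality,
\begin{equation}\label{kappa}
\av{p\,(\phi*p)}\ge\frac\eta L\sum_{j=1}^N\Big(\int_{I_j}p\Big)^2\ge\frac{\eta L}N=:\kappa>0\qquad\hbox{for }p\in K.
\end{equation}

\subsubsection*{The penalized equation}

Let $\epsilon\in(0,1)$. To each $p\in K$ we associate
\begin{equation}\label{def}
a=\av{hp},\qquad s=\max(\epsilon-a,0),\qquad V=\phi*p+\beta s\,(2-h),\qquad m=\frac1{\av{pV}}.
\end{equation}
As $|h|\le\sqrt2$, we have $0\le s\le3$ and $V\ge\phi*p\ge0$. Hence $\av V=1+2\beta s\le7$, and $0<m\le1/\kappa$ by \eqref{kappa}.

\begin{lem}\label{lem1}
For each $\epsilon\in(0,1)$, there is a positive $p\in K\cap C^2(\R)$ such that
\begin{equation}\label{pen}
p''=\mu\,p\,(mV-1).
\end{equation}
\end{lem}

\noindent{\bf Proof.} For $p\in K$, let $T(p)\in K$ be the solution $q$ of \eqref{eig} with $W=\mu mV$. The right side of \eqref{id} is at most $\av W\le7\mu/\kappa$. The functions $\log T(p)$ are thus uniformly bounded and equicontinuous, and $T(K)$ is relatively compact in $X$.

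If $p_n\to p$ in $K$, the corresponding potentials $W_n$ converge uniformly to $W$. Along any subsequence for which $q_n=T(p_n)$ converges in $X$, so does $q_n''=(W_n-\av{W_nq_n})q_n$. The limit of $q_n$ then solves \eqref{eig}, and equals $T(p)$ by uniqueness. Hence $T$ is continuous.

By Schauder's theorem, $T$ has a fixed point $p$. Its eigenvalue is $\lambda=\av{Wp}=\mu m\av{pV}=\mu$, which gives \eqref{pen}.\hfill$\Box$

\subsubsection*{The penalty vanishes}

\begin{lem}\label{lem2}
If $\epsilon$ is small enough, then $a\ge\epsilon$ for every $p$ as in Lemma~\ref{lem1}.
\end{lem}

\noindent{\bf Proof.} Suppose that $a<\epsilon$, so that $a+s=\epsilon$. Recalling that $\phi*1=1$ and $\av{p-1}=0$, we get from \eqref{four}
\begin{align}
\av{hV}&=-\beta a-\beta s=-\beta\epsilon,\label{hV}\\
\av{V(1-p)}&=-\av{(p-1)\,(\phi*(p-1))}+\beta sa\le\beta a^2+\beta sa=\beta\epsilon a.\nonumber
\end{align}
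Thus \eqref{id}, with $q=p$ and $W=\mu mV$, gives
\[
\|\log p\|_\infty^2\le L^2\mu m\beta\,\epsilon a\le\frac{L^2\mu}\kappa\,\epsilon^2.
\]
The first inequality forces $a\ge0$, and so $s\le\epsilon$. It follows in turn that
\[
p=1+O(\epsilon),\qquad V=1+O(\epsilon),\qquad m=1+O(\epsilon),
\]
uniformly in $x$, with constants depending only on $L$, $\mu$ and $\kappa$. Therefore \eqref{pen} reads
\[
p''=\mu\,(mV-1)+O(\epsilon^2).
\]
Multiply by $h$ and average. Since $h''=-\omega^2h$, we find from \eqref{hV} that $-\omega^2a=-\mu m\beta\epsilon+O(\epsilon^2)$, that is,
\[
a=\frac\mu{\mu^*}\,\epsilon+O(\epsilon^2).
\]
As $\mu>\mu^*$, this contradicts $a<\epsilon$ when $\epsilon$ is small.\hfill$\Box$

\subsubsection*{Conclusion of the proof of Theorem~\ref{th1}}

Take $\epsilon$ as in Lemma~\ref{lem2} and $p$ as in Lemma~\ref{lem1}. Then $s=0$ and $V=\phi*p$, so \eqref{pen} says that $u=mp$ solves \eqref{stat}. This function is positive and $L$-periodic. It is not constant, because $\av{hu}=ma>0$.\hfill$\Box$

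\section{Global bounds for the Cauchy problem}\label{sec3}

We now prove Theorem~\ref{th2}. Let $\Gamma_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$ and $\Gamma=\Gamma_1$, and write $u(t)=u(t,\cdot)$. The reaction term is locally Lipschitz on $L^\infty(\R)$. By the usual contraction argument there is a unique local solution, which is classical for $t>0$ and continues as long as it stays bounded. Regard $\mu(1-\phi*u)$ as the coefficient of a linear equation. The maximum principle gives first $u\ge0$, and then, since this coefficient is at most $\mu$,
\begin{equation}\label{heat}
u(t)\le e^{\mu(t-\tau)}\,\Gamma_{t-\tau}*u(\tau)\qquad\hbox{for }0\le\tau<t.
\end{equation}
In particular $u(t)\le e^{\mu t}\|u_0\|_\infty$, and the solution is global.

Following~\cite{hr}, introduce the local mass
\[
v(t,x)=\int_{x-\sigma/2}^{x+\sigma/2}u(t,y)\,dy,
\]
which is continuous and bounded on every strip $[0,t_0]\times\R$. By \eqref{hyp0}, we have $(\phi*u)(t,y)\ge\eta\,v(t,x)$ whenever $|y-x|<\sigma/2$. Integrating \eqref{eq} over these $y$, we obtain
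\[
v_t-v_{xx}\le\mu\,v\,(1-\eta v).
\]
This inequality is local, and comparison with a constant gives $v\le M_0:=\max(\sigma\|u_0\|_\infty,1/\eta)$. For $t\ge1$, apply \eqref{heat} with $\tau=t-1$ and cut $\R$ into intervals of length $\sigma$:
\[
u(t)\le e^\mu\,\Gamma*u(t-1)\le2e^\mu M_0\sum_{k\ge0}\Gamma(k\sigma)<+\infty.
\]
For $t\le1$ we have $u(t)\le e^\mu\|u_0\|_\infty$, and Theorem~\ref{th2} follows.\hfill$\Box$

\section{The spreading speed}\label{sec4}

It remains to prove Theorem~\ref{th3}. The upper bound is the usual comparison with the linearized equation. For the lower bound, we show that $u$ is a supersolution of a local Fisher-KPP equation with growth rate arbitrarily close to $\mu$.

\subsubsection*{The upper bound}

Let $u_0$ vanish outside $[-R_0,R_0]$. If $|x|\ge2\sqrt\mu\,t$ and $|y|\le R_0$, then
\[
\frac{(x-y)^2}{4t}\ge\sqrt\mu\,|x-y|-\mu t\ge\mu t-\sqrt\mu\,R_0.
\]
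For such $x$, \eqref{heat} with $\tau=0$ gives $u(t,x)\le(4\pi t)^{-1/2}e^{\sqrt\mu R_0}\|u_0\|_{L^1}$, which proves \eqref{up}. The maximum there is attained, since \eqref{heat} also shows that $u(t,x)\to0$ as $|x|\to+\infty$.

\subsubsection*{The lower bound}

With $M$ as in Theorem~\ref{th2}, we have $\mu(1-\phi*u)\ge\mu(1-M)$, and so
\begin{equation}\label{heat2}
u(t)\ge e^{\mu(1-M)}\,\Gamma*u(t-1)\qquad\hbox{for }t\ge1.
\end{equation}
In particular, $u(1)$ is positive everywhere.

\begin{lem}\label{lem3}
For each $\delta>0$, there is $C>0$ such that $\phi*u\le\delta+Cu$ in $[1,+\infty)\times\R$.
\end{lem}

\noindent{\bf Proof.} Let $r_A=\max(\phi*\Gamma-A\Gamma,0)$. Since $\Gamma>0$, dominated convergence gives $\|r_A\|_{L^1}\to0$ as $A\to+\infty$. Fix $A>0$ with $e^\mu M\|r_A\|_{L^1}\le\delta$. By \eqref{heat} and \eqref{heat2}, for $t\ge1$,
\[
\phi*u(t)\le e^\mu\,(\phi*\Gamma)*u(t-1)\le e^\mu\,(A\Gamma+r_A)*u(t-1)\le Ae^{\mu M}u(t)+\delta.
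\]
We take $C=Ae^{\mu M}$.\hfill$\Box$

\medskip

The rest is the classical argument for the local equation, in the spirit of~\cite{aw}. Given $0\le c<2\sqrt\mu$, choose $\delta,\nu>0$ with $c^2/4+\nu^2=\mu(1-2\delta)$, and set $R=\pi/(2\nu)$. By Lemma~\ref{lem3},
\[
u_t-u_{xx}\ge\mu\,u\,(1-\delta-Cu)\qquad\hbox{for }t\ge1.
\]
Fix $\rho>0$ so small that $\rho e^{cR/2}\le\delta/C$ and $\rho e^{cR/2}\le u(1,x)$ for $|x|\le R+c$. For $|\gamma|\le c$, consider
\[
w(t,x)=\rho\,e^{-\gamma(x-\gamma t)/2}\cos\big(\nu(x-\gamma t)\big)\qquad\hbox{in }\{t\ge1,\ |x-\gamma t|\le R\}.
\]
There $0\le w\le\delta/C$, so that
\[
w_t-w_{xx}=\Big(\frac{\gamma^2}4+\nu^2\Big)w\le\mu(1-2\delta)\,w\le\mu\,w\,(1-\delta-Cw).
\]
Moreover, $w\le u$ at $t=1$, and $w=0\le u$ where $|x-\gamma t|=R$. The comparison principle for the local equation yields $w\le u$ in the whole region. Hence $u(t,\gamma t)\ge\rho$ for all $t\ge1$ and $|\gamma|\le c$. This proves \eqref{low}, and with it Theorem~\ref{th3}.\hfill$\Box$

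\begin{thebibliography}{99}

\bibitem{abr} M.~Alfaro, H.~Berestycki and G.~Raoul, The effect of climate shift on a species submitted to dispersion, evolution, growth, and nonlocal competition, {\it SIAM J. Math. Anal.} {\bf 49} (2017).

\bibitem{aw} D.G.~Aronson and H.F.~Weinberger, Multidimensional nonlinear diffusion arising in population genetics, {\it Adv. Math.} {\bf 30} (1978), 33--76.

\bibitem{bnpr} H.~Berestycki, G.~Nadin, B.~Perthame and L.~Ryzhik, The non-local Fisher-KPP equation: travelling waves and steady states, {\it Nonlinearity} {\bf 22} (2009), 2813--2844.

\bibitem{bhr} E.~Bouin, C.~Henderson and L.~Ryzhik, The Bramson delay in the non-local Fisher-KPP equation, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 37} (2020), 51--77.

\bibitem{cc} \`A.~Calsina and S.~Cuadrado, Stationary solutions of a selection mutation model: the pure mutation case, {\it Math. Models Methods Appl. Sci.} {\bf 15} (2005).

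\bibitem{cf} \`A.~Calsina and J.Z.~Farkas, Positive steady states of evolution equations with finite dimensional nonlinearities, arXiv:1402.6266.

\bibitem{cl} E.A.~Coddington and N.~Levinson, {\it Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{dj} A.~Ducrot and Z.~Jin, Spreading speeds for time heterogeneous prey-predator systems with diffusion, {\it Nonlinear Anal. Real World Appl.} {\bf 74} (2023).

\bibitem{fh} G.~Faye and M.~Holzer, Modulated traveling fronts for a nonlocal Fisher-KPP equation: a dynamical systems approach, arXiv:1409.8143.

\bibitem{gt} D.~Gilbarg and N.S.~Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{hr} F.~Hamel and L.~Ryzhik, On the nonlocal Fisher-KPP equation: steady states, spreading speed and global bounds, {\it Nonlinearity} {\bf 27} (2014), 2735--2753; arXiv:1307.3001.

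\bibitem{kt} C.~Kuehn and P.~Tkachov, Pattern formation in the doubly-nonlocal Fisher-KPP equation, arXiv:1805.02116.

\bibitem{lcs} J.~Li, L.~Chen and C.~Surulescu, Global existence, asymptotic behavior, and pattern formation driven by the parametrization of a nonlocal Fisher-KPP problem, arXiv:1909.07934.

\bibitem{pe} S.~Penington, The spreading speed of solutions of the non-local Fisher-KPP equation, arXiv:1708.07965.

\bibitem{po} C.~Pouchol, On the stability of the state 1 in the non-local Fisher-KPP equation in bounded domains, {\it C. R. Math.} {\bf 356} (2018), 644--647.

\end{thebibliography}
\end{document}
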